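\documentclass[oneside]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Signed dilations and transference]{Signed Dilations of Commuting Operators and Transference for Semigroups of Polynomial Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Commuting Markov operators $T_1,\dots,T_d$ need not dilate to a measure preserving action of $\Z^d$. We prove that they always have a signed dilation on each cone strictly inside the positive orthant. There $T_1^{s_1}\cdots T_d^{s_d}$ equals $(1+c)$ times the compression of one measure preserving action minus $c$ times that of another, and $c$ depends only on the cone. The same holds for all finitely generated cancellative semigroups of polynomial growth. On these cones we deduce joint loose dilations for commuting positive Dunford--Schwartz operators and commuting Lamperti contractions on $L_p$, and for averages of a bounded group representation on a noncommutative $L_p$-space against commuting probability measures. We also obtain a transference principle for maximal, variational and square function inequalities, with no regularity assumption on the kernels and no loss in the number of scales. Neither the sign nor the cone can be removed.
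\end{abstract}
\maketitle

\section{Introduction}

Calder\'on's transference principle \cite{Cal,CW} turns inequalities for translations into inequalities for measure preserving actions. Dilations carry it over to operators. A Markov operator dilates to the shift of its Markov chain, and by Ak\c{c}oglu and Sucheston \cite{AS} a positive contraction on $L_p$ dilates to a positive isometry. This is the route to many ergodic theorems for a single operator; see for instance \cite{JOW}.

For several commuting operators the method breaks down. On Hilbert space And\^o's theorem \cite{An} covers pairs, but triples need not dilate \cite{Pa,Va}. Dyadic decompositions give von Neumann's inequality with a loss logarithmic in the degree \cite{Ha}, and it has just been shown that an unbounded loss does occur \cite{vN}. On $L_p$-spaces, \emph{loose} dilations, in which the embedding and the compression are only bounded, are known for Ritt operators under functional calculus assumptions \cite{AL,MR}. Fackler and Gl\"uck \cite{FG} raised the problem of obtaining commuting dilations from their one-variable theory. Hong, Liu, Ray and Xu recently proved the following, and used it to obtain quantitative ergodic theorems. Here $\M$ is a semifinite von Neumann algebra and $T^s=T_1^{s_1}\cdots T_d^{s_d}$.

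\medskip\noindent
\textbf{Theorem A} (\cite{HLRX}). Let $1<p<\infty$, and let $\mathcal U_1,\dots,\mathcal U_d$ be families of isometries of $L_p(\M)$ such that members of different families commute. If $T_i$ is in the convex hull of $\mathcal U_i$, then for each $N$ there are commuting isometries $U_i$ of a noncommutative $L_p$-space and contractions $J,Q$ with $T^s=QU^sJ$ for $s_1+\dots+s_d\le N$.
\medskip

In Theorem A the commuting isometries are part of the hypothesis. Our aim is a dilation theorem in which only the operators themselves are known to commute. It is natural to work with more general semigroups.

Let $G$ be a group, amenable as a discrete group, and $P\subseteq G$ a submonoid. Let $\varrho$ be a left-invariant metric on $G$. We write $|g|=\varrho(e,g)$, $B(z,r)$ for closed balls, and $B_r=B(e,r)$. We call $(G,P,\varrho)$ \emph{admissible}, with constants $D$ and $C_0$, if for every $r>0$
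\begin{gather}
B_r\text{ is covered by }D\text{ balls of radius }r/2,\label{doub}\\
uB_r\subseteq P\ \text{ and }\ B_rv\subseteq P\quad\text{for some }u,v\in B_{C_0r}.\label{thick}
\end{gather}
For $0<\eps<1$ the \emph{nontangential part} of $P$ is
\[
P_\eps=\{g\in G:\ B_{\eps|g|}\,g\,B_{\eps|g|}\subseteq P\}.
\]
The basic examples are $(\Z^d,\N_0^d)$ and $(\R^d,\R_+^d)$ with the supremum metric, where $P_\eps$ contains the cone $\{s\in P:\min_is_i\ge2\eps\max_is_i\}$. By Proposition \ref{growth}, every finitely generated cancellative monoid of polynomial growth is also an example. In general $P_\eps$ is large at every scale once $\eps\le1/(4C_0+2)$, since it then contains the ball $vuB_{r/2}$, with $u,v$ as in \eqref{thick}.

A \emph{Markov operator} between the $L_1$-spaces of two probability spaces is a positive operator which preserves constants and integrals. A \emph{stationary field} over $(\Omega,\mu)$ is a probability measure $\PP$ on $\Omega^G$, invariant under left translation of the indices, under which each coordinate $\xi_g$ has law $\mu$. The compression of the corresponding measure preserving action is
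\[
T^{\PP}_gf(x)=\E[f(\xi_g)\mid\xi_e=x].
\]
Our main result is the following.

\begin{thm}\label{main}
Let $(G,P,\varrho)$ be admissible and $0<\eps<1$. There is a constant $c=c(D,C_0,\eps)$ with the following property. For every representation $T$ of $P$ by Markov operators on a standard probability space $(\Omega,\mu)$, there are stationary fields $\PP^+$ and $\PP^-$ over $(\Omega,\mu)$ such that
\begin{equation}\label{signed}
T_g=(1+c)\,T_g^{\PP^+}-c\,T_g^{\PP^-},\qquad g\in P_\eps.
\end{equation}
In particular $T_g\le(1+c)T_g^{\PP^+}$ for all $g\in P_\eps$.
\end{thm}

We call \eqref{signed} a \emph{signed dilation}. The letter $c$ denotes this constant from now on. The construction does not use stationarity, and for this reason it reaches beyond Markov operators. Fix $1<p<\infty$ and a standard $\sigma$-finite space $(\Omega,\mu)$. We consider three kinds of representations $T$ of $P$.
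\begin{enumerate}[(a)]
\item Each $T_g$ is a positive Dunford--Schwartz operator on $L_p(\Omega)$, that is, a positive operator which contracts the $L_1$ and $L_\infty$ norms.
\item Each $T_g$ is a Lamperti (disjointness preserving) contraction on $L_p(\Omega)$.
\item $T_g=\sum_{\gamma\in\Gamma}\mu_g(\gamma)\alpha_\gamma$ on $L_p(\M)$. Here $\alpha$ is a representation of a countable group $\Gamma$ with $M=\sup_\gamma\|\alpha_\gamma\|<\infty$, and the $\mu_g$ are probability measures on $\Gamma$ with $\mu_e=\delta_e$ and $\mu_g*\mu_h=\mu_{gh}$.
\end{enumerate}
In cases (a) and (b) we put $M=1$.

\begin{thm}\label{loose}
Let $(G,P,\varrho)$ be admissible and let $T$ be of type \emph{(a)}, \emph{(b)} or \emph{(c)}. There are an isometric representation $U$ of $G$ on a space $L_p(\mathcal N)$ and operators $J,Q$ with $\|J\|\|Q\|\le(1+2c)M^2$ such that
\[
T_g=QU_gJ,\qquad g\in P_\eps.
\]
The von Neumann algebra $\mathcal N$ is commutative in cases \emph{(a)} and \emph{(b)}.
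\end{thm}

\begin{remark}
For $P=\N_0^d$, cases (a) and (b) assume nothing about the tuple beyond commutativity, and in (b) the operators need only be bounded on one $L_p$-space. In (c) it suffices that $d$ measures commute under convolution, whereas Theorem A requires their supports to commute elementwise. Our method does not cover arbitrary commuting positive contractions on a single $L_p$-space, and we do not know whether Theorem \ref{loose} holds for them.
\end{remark}

We turn to transference. For a finitely supported $K:P\to\C$, put
\[
K(T)=\sum_gK(g)T_g,\qquad \widetilde K\phi(s)=\sum_gK(g)\phi(sg)\quad(s\in G).
\]
We write $L_p(\M;\ell_2^{rc})$ for the sum (if $p<2$) or the intersection (if $p\ge2$) of the row and column spaces over $L_p(\M)$.

\begin{thm}\label{trans}
Let $(G,P,\varrho)$ be admissible, and let $K_1,\dots,K_N$ be finitely supported in $P_\eps$.
\begin{enumerate}[\rm(i)]
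\item Let $\mathsf V$ be any seminorm on $\C^N$, and suppose that
$\|\mathsf V((\widetilde K_n\phi)_n)\|_{\ell_p(G)}\le A\|\phi\|_p$ for all $\phi\in\ell_p(G)$. If $T$ is of type \emph{(a)} or \emph{(b)}, then
\[
\|\mathsf V((K_n(T)f)_n)\|_p\le(1+2c)A\|f\|_p,\qquad f\in L_p(\Omega).
\]
\item Suppose that $\|(\widetilde K_n\phi)_n\|_{L_p(\ell_\infty(G)\overline\otimes\M;\ell_2^{rc})}\le A\|\phi\|_p$ for all $\phi\in\ell_p(G;L_p(\M))$. If $T$ is of type \emph{(c)}, then
\[
\|(K_n(T)x)_n\|_{L_p(\M;\ell_2^{rc})}\le C_p(1+2c)M^2A\|x\|_p,\qquad x\in L_p(\M).
\]
\end{enumerate}
\end{thm}

The metric may be adapted to the kernels. We can therefore treat averages that approach the faces of the orthant, or even charge them.

\begin{cor}\label{erg}
Let $1<p<\infty$, and let $T_1,\dots,T_d$ be commuting positive Dunford--Schwartz operators, or commuting Lamperti contractions, on $L_p(\Omega)$.
\begin{enumerate}[\rm(i)]
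\item Let $q_1,\dots,q_d$ be nonzero polynomials with integer coefficients, vanishing at $0$ and nonnegative on $\N$. The averages
$\frac1N\sum_{n=1}^NT_1^{q_1(n)}\cdots T_d^{q_d(n)}f$
satisfy the $r$-variational inequality on $L_p$ for $r>\max\{p,p'\}$, and converge almost everywhere.
\item Let $(\sigma_n)$ be probability measures on $\N_0^d$ whose maximal convolution operator is bounded on $\ell_{p_0}(\Z^d)$ for some $1\le p_0<p$. Assume that for some $A,\delta>0$
\begin{equation}\label{faces}
\sigma_n\{s:1+\min_is_i\le\eta(1+\max_is_i)\}\le A\eta^\delta\qquad(n\ge1,\ \eta>0).
\end{equation}
Then $f\mapsto\sup_n|\sigma_n(T)f|$ is bounded on $L_p(\Omega)$. This applies to the uniform measures on the spheres $\{s\in\N_0^d:s_1^2+\dots+s_d^2=n\}$ when $d\ge6$ and $p>d/(d-2)$.
\end{enumerate}
\end{cor}

Finally, both the sign and the cone are needed in Theorem \ref{main}.

\begin{prop}\label{sharp}
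\begin{enumerate}[\rm(i)]
\item For each $\theta<1$ there are three commuting Markov operators such that no stationary field satisfies $T^s=T_s^\PP$ for all $s\in\N_0^3$ with $\min_is_i\ge\theta\max_is_i$.
\item For each $C$ there are four commuting Markov operators such that no stationary field satisfies $T^s\le CT_s^\PP$ for all $s\in\N_0^4$.
\end{enumerate}
\end{prop}

The paper is arranged as follows. Section \ref{pre} collects the geometric and probabilistic tools. In Section \ref{strategy} we reduce Theorem \ref{main} to a statement about finite sets and construct the random fields used to prove it. The proof is completed in Section \ref{core}. Section \ref{dil} contains the proof of Theorem \ref{loose}, Section \ref{ergsec} those of Theorem \ref{trans} and Corollary \ref{erg}, and Section \ref{ex} the counterexamples. The letter $C$ stands for constants that may change at each occurrence, and $p'=p/(p-1)$.

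\section{Preliminaries and auxiliary lemmas}\label{pre}

\subsection{Semigroups of polynomial growth}
By a theorem of Grigorchuk \cite{Gri}, a finitely generated cancellative semigroup of polynomial growth has a virtually nilpotent group of fractions. It therefore falls under the next proposition. By Gromov's theorem \cite{Gro}, so does any generating submonoid of a finitely generated group of polynomial growth.

\begin{prop}\label{growth}
Let $G$ be a finitely generated virtually nilpotent group with a word metric $\varrho$. If the submonoid $P$ generates $G$ as a group, then $(G,P,\varrho)$ is admissible.
\end{prop}

\begin{proof}
The group is amenable, and \eqref{doub} follows from Bass's volume estimate \cite{Ba}. It suffices to find $u$ in \eqref{thick}, since $v$ is obtained by passing to $P^{-1}$. We may assume that $r$ is a positive integer.

Suppose first that $G$ is nilpotent of class $k$. Choose a finite set $V\subseteq P$ which contains $e$ and generates $G$. We prove by induction on $k$ that
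\begin{equation}\label{ind}
uB_r\subseteq V^{Cr}\quad\text{for some }u\in G.
\end{equation}
This forces $u\in V^{Cr}$, as $e\in B_r$. The case $k=0$ is trivial.

Starting from a pair $(a,b)$, apply the map $(x,y)\mapsto(xy,yx)$ repeatedly. After $i$ steps the two entries agree modulo the $(i+1)$st term of the lower central series. They are positive words in $a,b$ ending in different letters. Taking $i=k$ gives $ab^{-1}=w^{-1}w'$, where $w,w'$ are positive words in $a,b$ of length less than $2^k$. Consequently a product of a bounded number of elements of $V^\ell$ and their inverses has the form $w^{-1}w'$ with $w,w'\in V^{C\ell}$.

The last term $H$ of the lower central series is central, and is generated by the commutators $z=[x_1,\dots,x_k]$ with $x_i\in V$. An element of $H$ of length $O(r)$ in $G$ has length $O(r^k)$ in these generators; see \cite[Chapter 14]{DK}. Also $[x_1^{n_1},\dots,x_k^{n_k}]=z^{n_1\cdots n_k}$. Choosing $n_i\le2^{1+l/k}$ with product $2^l$, we find for each $l\ge0$ an element $w_l$ such that both $w_l$ and $w_lz^{2^l}$ are products of at most $C2^{l/k}$ elements of $V$.

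Put $h_z=w_0\cdots w_{L+1}z^{2^L}$. For $|n|\le2^L$, the binary expansion of $n+2^L$ shows that $h_zz^n$ is a product of at most $C2^{L/k}$ elements of $V$. Take $2^L$ comparable to a large multiple of $r^k$ and let $h=\prod_zh_z$. We obtain that for each $C'$ there are $C$ and $h$, with $C$ independent of $r$, such that $h\zeta\in V^{Cr}$ for all $\zeta\in H\cap B_{C'r}$.

By the induction hypothesis for $G/H$, there is $u'\in V^{Cr}$ such that for each $b\in B_r$ we have $u'b=\zeta w$ with $\zeta\in H$ and $w\in V^{Cr}$. Then $|\zeta|\le C'r$, so $u=hu'$ satisfies \eqref{ind}.

In general, let $G_0$ be a normal nilpotent subgroup of finite index $n$. For $a,b\in P$, the relation above applied to $a^n,b^n$ gives $wa=w'b$ with $w,w'\in P$. Hence $G=P^{-1}P$. If $a^{-1}b\in G_0$, then $a^{-1}b=(a^n)^{-1}(a^{n-1}b)$ with both factors in parentheses in $P\cap G_0$. So $P\cap G_0$ generates $G_0$. The image of $P$ in the finite group $G/G_0$ is the whole group, so there is a transversal $S\subseteq P$. Each $b\in B_r$ equals $b_0s$, where $s\in S$ and $b_0$ has length at most $Cr$ in $G_0$. The nilpotent case now gives the result.
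\end{proof}

From here until Section \ref{ergsec}, $(G,P,\varrho)$ is a fixed admissible triple and
\[
R=\max\{6,2C_0\}.
\]

\subsection{Intervals and partitions}
Write $s\le t$ if $s^{-1}t\in P$. This is a left-invariant preorder. A \emph{chain} is a finite sequence $s_1\le\dots\le s_k$, with repetitions allowed. An \emph{interval} is a chain $I=(I^-,I^+)$ of length two. A point $s$ is identified with the interval $(s,s)$. We write
\[
I\sqsubset H\ \text{ if }\ H^-\le I^-\text{ and }I^+\le H^+,\qquad I\prec I'\ \text{ if }\ I^+\le I'^-.
\]
For $j\in\Z$ choose $u_j,v_j$ as in \eqref{thick} with $r=2R^j$, and put
\[
I_j(z)=(zu_j^{-1},zv_j),\qquad z\in G.
\]
Every $y\in B(z,2R^j)$ satisfies $y\sqsubset I_j(z)$, and the endpoints of $I_j(z)$ lie in $B(z,R^{j+1})$. Therefore
\begin{equation}\label{nest}
i<j,\quad\varrho(z,z')\le R^j\quad\Longrightarrow\quad I_i(z')\sqsubset I_j(z).
\end{equation}
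For a nonempty finite set $X$ we fix a point $z_X\in X$ and write $I_j(X)=I_j(z_X)$.

The next lemma is a version of the adjacent dyadic systems of Hyt\"onen and Kairema \cite{HK}, which extend the one-third trick \cite{Mei}. We include its short proof.

\begin{lem}\label{part}
There are integers $n,b$, depending only on $D$ and $R$, such that every nonempty finite $F\subseteq G$ has partitions $\D_j^a$ $(1\le a\le n,\ j\in\Z)$ with the following properties.
\begin{enumerate}[\rm(i)]
\item Each cell of $\D^a_j$ is a union of at most $b$ cells of $\D^a_{j-1}$. The cells are singletons for small $j$, and $\D_j^a=\{F\}$ for large $j$.
\item The cells of $\D_j^a$ have diameter at most $R^j$.
\item If $s,t\in F$ and $\varrho(s,t)\le R^{j-1}$, then $s,t$ share a cell of $\D_j^a$ for some $a$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $r=R^{j-1}$, and let $N_j\subseteq F$ be a maximal set with mutual distances greater than $r$. By \eqref{doub}, we can colour $N_j$ with a bounded number $n$ of colours so that distinct points of one colour are more than $5r$ apart.

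As long as $R^j$ is less than all nonzero distances in $F$, let $\D^a_j$ consist of singletons. For larger $j$ we proceed by induction, and assign each cell $X\in\D^a_{j-1}$ to a point of $N_j$. If a point of colour $a$ is within distance $2r$ of $X$, it is unique because $\operatorname{diam}X\le r$, and we choose it. Otherwise we choose any point within distance $r$ of $X$. Merging the cells assigned to the same point defines $\D_j^a$.

The cell belonging to $z\in N_j$ lies in $B(z,3r)$, which gives (ii). The cells of $\D^a_{j-1}$ inside it belong to distinct points of $N_{j-1}\cap B(z,4r)$, so their number is bounded by \eqref{doub}. For large $j$ the set $N_j$ is a single point. This gives (i). For (iii), take $z\in N_j$ with $\varrho(z,s)\le r$, and let $a$ be its colour. The cells of $s$ and $t$ in $\D^a_{j-1}$ are both assigned to $z$.
\end{proof}

\subsection{Markov systems and bridges}
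A \emph{Markov system} on $Z\subseteq G$ consists of standard probability spaces $(\Omega_s,\nu_s)$, $s\in Z$, and Markov operators $T_{st}:L_1(\Omega_t)\to L_1(\Omega_s)$, $s\le t$, such that
\[
T_{ss}=\mathrm{id},\qquad T_{rs}T_{st}=T_{rt}.
\]
A Markov representation of $P$ gives such a system on $G$ by $T_{st}=T_{s^{-1}t}$.

Each chain $\gamma=(s_1,\dots,s_k)$ in $Z$ carries the law $\nu_\gamma$ of a Markov chain, defined by
\[
\int f_1\otimes\dots\otimes f_k\,d\nu_\gamma=\int f_1\,T_{s_1s_2}\big(f_2\,T_{s_2s_3}(f_3\cdots)\big)\,d\nu_{s_1}.
\]
Deleting entries of $\gamma$ corresponds to taking marginals. This consistency is the only way in which commutativity enters.

For comparable $s,t$ we denote by $\nu_{st}$ the resulting coupling of $\nu_s$ and $\nu_t$, regarded as a measure on the product indexed by $\{s,t\}$. This is unambiguous when $s\le t\le s$. Indeed $T_{st}$ and $T_{ts}$ are then mutually inverse contractions on $L_2$, hence adjoint to each other.

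Let $I\sqsubset H$ be intervals with endpoints in $Z$. The \emph{bridge} $\beta_{HI}$ is the conditional law of the two inner coordinates given the two outer ones, under the law of the chain $(H^-,I^-,I^+,H^+)$. Given two coordinates of a Markov chain, the coordinates between them are independent of all the others. Hence the bridges compose as kernels:
\begin{equation}\label{bridge}
\beta_{HI}\beta_{II'}=\beta_{HI'}\qquad(I'\sqsubset I\sqsubset H).
\end{equation}
For distinct points $s,t\sqsubset H$ we define a second coupling of $\nu_s$ and $\nu_t$ by
\[
\Lambda_H(s,t)=\int\beta_{Hs}(x,\cdot)\otimes\beta_{Ht}(x,\cdot)\,d\nu_H(x).
\]
Thus $s$ and $t$ are placed on two independent bridges with common endpoints.

\section{Strategy of the proof of Theorem \ref{main}}\label{strategy}

Our positive results all come from the following finite statement.

\begin{thm}\label{local}
There is $c=c(D,C_0,\eps)$ such that every nonempty finite $F\subseteq G$ lies in a finite set $Z\subseteq G$ with the following property. For each Markov system on $Z$ there are probability measures $\PP^\pm$ on $\prod_{s\in F}\Omega_s$, with one-point marginals $\nu_s$, whose two-point marginals satisfy
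\[
\nu_{st}=(1+c)\PP^+_{st}-c\,\PP^-_{st}\qquad\text{whenever }s,t\in F,\ s^{-1}t\in P_\eps.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}, given Theorem \ref{local}]
We may take $\Omega$ to be a compact metric space. Let $F$ run through a net of finite sets with $|Fh\triangle F|/|F|\to0$ for all $h\in G$. Apply Theorem \ref{local}, and extend both measures to $\Omega^G$ by independent coordinates of law $\mu$. Let $\PP_F^\pm$ be the resulting laws of $(\xi_{ag})_{g\in G}$, where $a$ is independent of $\xi$ and uniform in $F$.

Translating the indices by $h$ changes $\PP_F^\pm$ by at most $|Fh\triangle F|/|F|$ in total variation. For $g\in P_\eps$, Theorem \ref{local} applies to the pair $(a,ag)$ unless $ag\notin F$. So the $(e,g)$-marginal of $(1+c)\PP_F^+-c\,\PP_F^-$ tends to $\nu_{eg}$. Any weak$^*$ cluster point of $(\PP_F^+,\PP_F^-)$ is thus a pair of stationary fields satisfying \eqref{signed}.
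\end{proof}

The measures in Theorem \ref{local} will be mixtures of fields built from bridges along a tree. This is L\'evy's construction of a Markov process by successive bridges, carried out on a series-parallel order.

\begin{defi}
An \emph{interval tree} over $F$ is a finite rooted tree $\T$ with set of leaves $F$, in which each vertex $v$ is labelled by an interval $I_v$. The leaf $s$ has label $(s,s)$, and $I_w\sqsubset I_v$ whenever $w$ is a child of $v$. Each inner vertex is declared \emph{parallel} or \emph{serial}. A serial vertex has exactly two children $w,w'$, and $I_w\prec I_{w'}$.
\end{defi}

Given a Markov system on a set containing all the endpoints, we draw random variables $\xi_v\in\Omega_{I_v^-}\times\Omega_{I_v^+}$ from the root downwards. The root $v$ receives the law $\nu_{I_v}$. The children of a parallel vertex $v$ are drawn independently from the bridges $\beta_{I_vI_w}(\xi_v,\cdot)$. The two children of a serial vertex $v$ are drawn jointly, from the law of the chain
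\[
(I_v^-,I_w^-,I_w^+,I_{w'}^-,I_{w'}^+,I_v^+)
\]
conditioned on its outer coordinates being $\xi_v$. Each step uses fresh randomness. By induction $\xi_v$ has law $\nu_{I_v}$, so the leaf variables form a coupling of the $\nu_s$. Let $\Phi_\T(s,t)$ be the joint law of two distinct leaves.

\begin{lem}\label{tree}
Let $v$ be the last common ancestor of the distinct leaves $s,t$. Then
\[
\Phi_\T(s,t)=\begin{cases}\Lambda_{I_v}(s,t)&\text{if $v$ is parallel},\\ \nu_{st}&\text{if $v$ is serial}.\end{cases}
\]
\end{lem}

\begin{proof}
For both kinds of vertices, the conditional law of a single child given its ancestors is the bridge from its parent. By \eqref{bridge}, the conditional law of $\xi_s$ given $\xi_w$ is $\beta_{I_ws}$, for every ancestor $w$ of $s$.

If $v$ is parallel, then $\xi_s$ and $\xi_t$ are independent given $\xi_v$, which proves the first case. If $v$ is serial, we may assume that $s$ descends from $w$ and $t$ from $w'$. Then $(\xi_w,\xi_{w'})$ has the law of the chain $(I_w^-,I_w^+,I_{w'}^-,I_{w'}^+)$. Given this pair, $\xi_s$ and $\xi_t$ are independent with laws $\beta_{I_ws}$ and $\beta_{I_{w'}t}$. By the Markov property, the six variables have the law of the chain $(I_w^-,s,I_w^+,I_{w'}^-,t,I_{w'}^+)$. Its $(s,t)$-marginal is $\nu_{st}$.
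\end{proof}

So a single tree gives the correct coupling only for pairs that split at a serial vertex. But the error at any other pair depends on nothing except the label of the vertex where that pair splits. We shall cancel these errors in two steps. First, comparing two trees with different labels corrects many scales at once. Second, inclusion--exclusion over the systems of Lemma \ref{part} deals with nearby points that are separated at a large scale.

\section{Proof of Theorem \ref{local}: cancellation of the errors}\label{core}

Fix $F$, the partitions $\D^a_j$ of Lemma \ref{part}, and an integer $m$ with
\begin{equation}\label{m}
R^{m-4}\ge1/\eps.
\end{equation}
A \emph{filtration} is a sequence $\mathcal E=(\mathcal E_j)_{j\in\Z}$ of partitions of $F$ satisfying (i) and (ii) of Lemma \ref{part}, with $b^n$ in place of $b$. A \emph{block of level $j$} is an unordered pair $\{X,X'\}$ of cells of $\mathcal E_{j-m}$ which lie in the same cell of $\mathcal E_j$ but in different cells of $\mathcal E_{j-1}$. A pair of points belongs to the block if one is in $X$ and the other in $X'$. Each pair of distinct points belongs to exactly one block. Its level is the least $j$ for which the points share a cell of $\mathcal E_j$.

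Let $\Phi$ assign a coupling of $\nu_s$ and $\nu_t$ to each pair of distinct points $s,t\in F$. We call $\Phi$ \emph{adapted} to $\mathcal E$ if each block $\{X,X'\}$, of level $j$, is of one of two types.
\begin{enumerate}
\item[(S)] After exchanging $X$ and $X'$ if necessary,
\begin{equation}\label{order}
I_{j-m}(z)\prec I_{j-m}(z')\qquad\text{for all }z\in X,\ z'\in X',
\end{equation}
and $\Phi(s,t)=\nu_{st}$ on the block.
\item[(P)] There is $z\in F$ with $X\cup X'\subseteq B(z,R^j)$ and $\Phi(s,t)=\Lambda_{I_j(z)}(s,t)$ on the block.
\end{enumerate}
All inner vertices below will have labels $I_j(z)$, with $z\in F$ and $j$ in a finite range determined by $F$ and $m$. We let $Z$ consist of $F$ and the endpoints of these intervals, and fix a Markov system on $Z$.

\subsection{Changing the labels}

\begin{prop}\label{switch}
Let $L=2(m+2)b^{nm}$. If $\Phi$ is adapted to a filtration, there are interval trees such that
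\[
\Phi=\Phi_{\T_0}+\sum_{l=1}^L\big(\Phi_{\T_l}-\Phi_{\T'_l}\big).
\]
\end{prop}

\begin{proof}
Let $\T_0$ be the tree of cells of the filtration, running from a level where the partition is $\{F\}$ down to a level of singletons, with the leaves attached underneath. The cell $Y\in\mathcal E_j$ is a parallel vertex with label $I_j(Y)$. This is an interval tree by \eqref{nest}. By Lemma \ref{tree}, $\Phi_0=\Phi_{\T_0}$ is adapted, with all blocks of type (P).

A cell of $\mathcal E_{j-m}$ occurs in at most $b^{nm}$ blocks of level $j$. By greedy colouring, the blocks of level $j$ split into $2b^{nm}$ families, in each of which no cell occurs twice. Sorting also by the residue of $j$ modulo $m+2$, we split all blocks into $L$ classes. Within a class, the levels are congruent modulo $m+2$, and blocks of the same level have no common cell.

Fix a class $\mathcal B$. For an adapted $\Psi$ we build a tree $\T(\Psi)$. Let $j$ run through a finite stretch of the residue class of $\mathcal B$, beginning where $\mathcal E_j=\{F\}$ and ending where $\mathcal E_j$ consists of singletons. For each such $j$ we create the following vertices.
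\begin{itemize}
\item Each $Y\in\mathcal E_j$ is a parallel vertex with label $I_{j+1}(Y)$.
\item Each $X\in\mathcal E_{j-m}$ is a parallel vertex with label $I_{j-m}(X)$. Its children are the cells of $\mathcal E_{j-m-2}$ inside it, which are vertices of the first kind for the next value of $j$. For the last value of $j$, its child is the leaf it contains.
\item Each block $\{X,X'\}\in\mathcal B$ of level $j$ is a vertex with children $X,X'$. Its parent is the cell $Y\in\mathcal E_j$ containing them. If the block has type (S) for $\Psi$, the vertex is serial with label $I_j(Y)$. If it has type (P), the vertex is parallel with the label $I_j(z)$ occurring in (P).
\end{itemize}
A cell $X\in\mathcal E_{j-m}$ that occurs in no such block is made a child of the cell $Y\in\mathcal E_j$ containing it.

The labels are nested by \eqref{nest}; in type (P) we use $\varrho(z,z_Y)\le2R^j\le R^{j+1}$. The children of serial vertices are ordered by \eqref{order}. Hence $\T(\Psi)$ is an interval tree.

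A pair of leaves splits at the vertex of a block in $\mathcal B$ exactly when it belongs to that block. By Lemma \ref{tree}, $\Phi_{\T(\Psi)}=\Psi$ on these pairs. Every other pair splits at a parallel vertex, and neither this vertex nor its label depends on $\Psi$. Using Lemma \ref{tree} again,
\[
\Phi_{\T(\Phi)}-\Phi_{\T(\Phi_0)}=
\begin{cases}\Phi-\Phi_0&\text{on the blocks of }\mathcal B,\\0&\text{on all other blocks}.\end{cases}
\]
Summing over the $L$ classes finishes the proof.
\end{proof}

\subsection{Inclusion--exclusion}

\begin{proof}[Proof of Theorem \ref{local}]
For $1\le a\le n$ define $\Phi^a$, adapted to $\D^a$, as follows. On a block of level $j$ which satisfies \eqref{order} in one of the two orders, put $\Phi^a(s,t)=\nu_{st}$. On any other block of level $j$, put $\Phi^a=\Lambda_{I_j(Y)}$, where $Y\in\D_j^a$ contains the block.

For $s\ne t$, let $\lambda_a(s,t)$ be the least $j$ for which $s,t$ share a cell of $\D^a_j$. Order the indices $a$ lexicographically according to $(\lambda_a(s,t),a)$. For a nonempty $A\subseteq\{1,\dots,n\}$, let $a(A)$ be its largest element in this order, which depends on $s,t$. Put
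\[
\Phi^A(s,t)=\Phi^{a(A)}(s,t).
\]
Let $\D_j^A$ be the common refinement of the partitions $\D_j^a$, $a\in A$. Then $\D^A$ is a filtration.

We claim that $\Phi^A$ is adapted to $\D^A$. Let $\{X,X'\}$ be a block of $\D^A$ of level $j$. On this block $\max_{a\in A}\lambda_a=j$. For $a\in A$, we have $\lambda_a=j$ exactly when $X$ and $X'$ lie in different cells of $\D^a_{j-1}$. So $a(A)$ is constant on the block, and $X,X'$ are contained in the two cells of a block of $\D^{a(A)}$ of the same level $j$. Conditions (S) and (P) both pass to subsets, and the claim follows.

Fix $s\neq t$, and let $a_*$ be the smallest of all $n$ indices in the above order. If $A$ is nonempty and $a_*\notin A$, then $a(A\cup\{a_*\})=a(A)$. Cancelling these terms in pairs, we get
\begin{equation}\label{ie}
\sum_{A\ne\emptyset}(-1)^{|A|-1}\Phi^A(s,t)=\Phi^{a_*}(s,t).
\end{equation}

Suppose now that $s^{-1}t\in P_\eps$, and put $j=\lambda_{a_*}(s,t)=\min_a\lambda_a(s,t)$. The points $s,t$ are separated by $\D^a_{j-1}$ for every $a$. Hence $\varrho(s,t)>R^{j-2}$ by Lemma \ref{part}(iii). Let $X\ni s$ and $X'\ni t$ be the cells of $\D^{a_*}_{j-m}$. For $z\in X$, the distance from $s$ to either endpoint of $I_{j-m}(z)$ is at most
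\[
R^{j-m}+R^{j-m+1}\le R^{j-m+2}\le\eps R^{j-2}<\eps\,|s^{-1}t|,
\]
by \eqref{m}. The same bound holds for $t$ and $I_{j-m}(z')$, $z'\in X'$. The definition of $P_\eps$ therefore gives \eqref{order}. So the right side of \eqref{ie} equals $\nu_{st}$.

Apply Proposition \ref{switch} to each $\Phi^A$. The left side of \eqref{ie} becomes a sum of $(2^n-1)(2L+1)$ terms $\pm\Phi_\T$, with trees and signs independent of $s,t$. The signs add up to $\sum_{A\neq\emptyset}(-1)^{|A|-1}=1$. Define $c$ by
\[
1+2c=(2^n-1)(2L+1).
\]
There are then $1+c$ positive terms and $c$ negative ones. Let $\PP^+$ and $\PP^-$ be the averages of the corresponding laws of the leaves. They satisfy the required identity for $s\ne t$, and for $s=t$ it is trivial.
\end{proof}

\section{Dilations on $L_p$-spaces}\label{dil}

Let $T$ be of type (a), (b) or (c), and let $\mathcal Y$ be the space on which it acts. Put $\mathcal X=\C$ in cases (a) and (b), and $\mathcal X=L_p(\M)$ in case (c).

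\begin{prop}\label{fact}
Let $F\subseteq G$ and $\mathcal Y_0\subseteq\mathcal Y$ be finite, and let $\eta>0$. There are a probability space $\Sigma$ and operators $J_s:\mathcal Y\to L_p(\Sigma;\mathcal X)$, $Q_s:L_p(\Sigma;\mathcal X)\to\mathcal Y$ $(s\in F)$, of norm at most $M$, such that
\[
\|(1+2c)Q_sJ_ty-T_{s^{-1}t}y\|\le\eta\qquad(y\in\mathcal Y_0,\ s,t\in F,\ s^{-1}t\in P_\eps).
\]
In cases \emph{(a)} and \emph{(b)} there are positive contractions $Q_s'$ with $|Q_sh|\le Q_s'|h|$.
\end{prop}

\begin{proof}
\emph{Markov systems.} Take $Z$ and $\PP^\pm$ from Theorem \ref{local}. Give $\Sigma=\{1,-1\}\times\prod_{s\in F}\Omega_s$ the measure
\[
\tfrac{1+c}{1+2c}\,\delta_1\otimes\PP^++\tfrac{c}{1+2c}\,\delta_{-1}\otimes\PP^-,
\]
and let $\sigma$ be the first coordinate. The maps $J_t^0h=h(\xi_t)$ and $Q_s^0h=\E[\sigma h\mid\xi_s]$ are contractions between the $\mathcal X$-valued $L_p$-spaces, and
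\begin{equation}\label{f0}
T_{st}=(1+2c)Q_s^0J_t^0\qquad(s,t\in F,\ s^{-1}t\in P_\eps).
\end{equation}
In the scalar case $Q_s^0$ is dominated by a conditional expectation.

\smallskip
\emph{Case} (c). Choose $o\in G$ with $o\le z$ for all $z\in Z$, for example $o=I_j(e)^-$ with $j$ large. Put $\Omega_s=\Gamma$, $\nu_s=\mu_{o^{-1}s}$ and
$T_{st}h(\gamma)=\sum_{\gamma'}\mu_{s^{-1}t}(\gamma')h(\gamma\gamma')$.
This is a Markov system on $Z$. The maps
\[
(\iota_tx)(\gamma)=\alpha_\gamma x,\qquad\kappa_sh=\sum_\gamma\nu_s(\gamma)\alpha_\gamma^{-1}h(\gamma)
\]
into $L_p(\nu_t;\mathcal X)$ and out of $L_p(\nu_s;\mathcal X)$ have norm at most $M$. They satisfy $\kappa_sT_{st}\iota_t=T_{s^{-1}t}$. Take $J_t=J_t^0\iota_t$ and $Q_s=\kappa_sQ_s^0$.

\smallskip
\emph{Case} (a). We use Poisson second quantization, as in \cite{Su}. A positive Dunford--Schwartz operator $S$ is given by a sub-Markov kernel with $\mu S\le\mu$. Let $\Pi$ be the law of a Poisson process $\omega$ of intensity $\lambda\mu$, where $\lambda>0$. Move or kill the points of $\omega$ independently according to $S$, and add an independent Poisson process of intensity $\lambda(\mu-\mu S)$. This defines a Markov operator $S^\Pi$ on $L_1(\Pi)$. For integrable $0\le f\le1$, the function $e_f(\omega)=\prod_{x\in\omega}(1-f(x))$ satisfies
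\[
S^\Pi e_f=\exp\Big(-\lambda\int(f-Sf)\,d\mu\Big)e_{Sf}.
\]
These functions span a dense subspace, so $g\mapsto T_g^\Pi$ is a Markov representation.

Let $A\subseteq\Omega$ have finite measure, and put $\tau=\lambda e^{-\lambda\mu(A)}$. Set $\iota f(\omega)=\tau^{-1/p}f(x)$ if $\omega|_A$ consists of the single point $x$, and $\iota f(\omega)=0$ otherwise. Set
\[
\kappa h(x)=\tau^{1/p}\,1_A(x)\,\E\,h(\delta_x+\omega|_{A^c}).
\]
Then $\iota:L_p(\mu)\to L_p(\Pi)$ and $\kappa:L_p(\Pi)\to L_p(\mu)$ are positive contractions.

Start from the configuration $\delta_x+\omega|_{A^c}$. After one step, the points not coming from $x$ form a Poisson process of intensity $\lambda\mu'$, where $\mu'=\mu-(1_A\mu)S\le\mu$. Exactly one point lies in $A$ if $x$ lands there and no other point does, or if $x$ does not and exactly one other point does. Thus
\[
\kappa S^\Pi\iota f=1_A\,e^{-\lambda\mu'(A)}\Big(S(1_Af)+\lambda(1-S1_A)\int_Af\,d\mu'\Big).
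\]
This tends to $Sf$ in $L_p$ as first $\lambda\to0$ and then $A\uparrow\Omega$. It remains to apply \eqref{f0} to $T^\Pi$ and to compose with $\iota$ and $\kappa$.

\smallskip
\emph{Case} (b). We use a variant of Maharam's extension \cite{Ma}. By \cite{Kan}, and since $\Omega$ is standard, a Lamperti contraction has the form $Sf=w\cdot f\circ\varphi$. The weight $w$, and the map $\varphi$ on $\{w\ne0\}$, are unique almost everywhere. Contractivity means that $\int|w|^pf\circ\varphi\,d\mu\le\int f\,d\mu$ for $f\ge0$.

Let $d^*u$ be the Haar measure of $\C^*$ for which $A_N=\{u:|\log|u||\le N\}$ has measure $2N$. On $\Omega\times\C^*$, with the measure $|u|^{-p}\,d\mu\,d^*u$, define
\[
\widehat Sh(x,u)=1_{\{w(x)\ne0\}}\,h(\varphi(x),w(x)u).
\]
The substitution $u\mapsto w(x)u$ and the contractivity of $S$ show that $\widehat S$ contracts the $L_1$ norm. Hence $\widehat S$ is a positive Dunford--Schwartz operator. Moreover $\widehat{SS'}=\widehat S\,\widehat{S'}$, so $\widehat T$ is of type (a). The maps
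\[
\iota_Nf(x,u)=(2N)^{-1/p}1_{A_N}(u)\,uf(x),\qquad
\kappa_Nh(x)=(2N)^{-1/p'}\int_{A_N}\frac{h(x,u)}u\,d^*u
\]
are contractions between the $L_p$-spaces. Replacing $1/u$ by $1/|u|$ gives a positive contraction that dominates $\kappa_N$. Finally, on $\{w\neq0\}$,
\[
\kappa_N\widehat S\iota_Nf=\Big(1-\frac{|\log|w||}{2N}\Big)_+Sf,
\]
and both $\kappa_N\widehat S\iota_Nf$ and $Sf$ vanish elsewhere. So $\kappa_N\widehat S\iota_Nf\to Sf$ in $L_p$, and the assertion follows from case (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{loose}]
Take the data of Proposition \ref{fact}. On $\ell_p(G;L_p(\Sigma;\mathcal X))$ put $U_g\phi(s)=\phi(sg)$, and define
\[
Jy=|F|^{-1/p}\big(1_F(t)J_ty\big)_{t\in G},\qquad Q\phi=(1+2c)|F|^{-1/p'}\sum_{s\in F}Q_s\phi(s).
\]
Then $\|J\|\le M$, $\|Q\|\le(1+2c)M$, and
\[
QU_gJ=\frac1{|F|}\sum_{s\in F\cap Fg^{-1}}(1+2c)Q_sJ_{sg}.
\]
Let $F$ run through a right F\o lner net, let $\mathcal Y_0$ increase, and let $\eta\to0$. Along this net, $QU_gJ\to T_g$ strongly for each $g\in P_\eps$.

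We now pass to an ultraproduct, as is customary in dilation theory (compare \cite{FG}). Define $U_g$ and $J$ coordinatewise, and $Q$ by weak limits in the reflexive space $\mathcal Y$. Then $QU_gJ=T_g$ on $P_\eps$. An ultraproduct of commutative $L_p$-spaces is a commutative $L_p$-space. By Raynaud's theorem \cite{Ra}, an ultraproduct of noncommutative $L_p$-spaces is the $L_p$-space of a von Neumann algebra, possibly of type III.
\end{proof}

\section{Ergodic inequalities for semigroups of operators}\label{ergsec}

\begin{proof}[Proof of Theorem \ref{trans}]
Let $S$ be the union of the supports of the $K_n$. For a finite $F\subseteq G$, put $F'=\{s\in F:sS\subseteq F\}$.

(i) Apply Proposition \ref{fact} with $\mathcal Y_0=\{f\}$, and put $\phi(t)=1_F(t)J_tf$. For $s\in F'$,
\begin{equation}\label{appr}
\big\|K_n(T)f-(1+2c)Q_s[\widetilde K_n\phi(s)]\big\|_p\le\eta\|K_n\|_1.
\end{equation}
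The seminorm $\mathsf V$ is a supremum of the moduli of countably many linear forms. Hence $\mathsf V((Q_sh_n)_n)\le Q_s'\mathsf V((h_n)_n)$ for all $h_n\in L_p(\Sigma)$. Using the hypothesis at each point of $\Sigma$, we get
\[
\sum_{s\in F'}\big\|\mathsf V\big((Q_s[\widetilde K_n\phi(s)])_n\big)\big\|_p^p
\le\int_\Sigma\sum_{s\in G}\mathsf V\big((\widetilde K_n\phi(s))_n\big)^p
\le A^p|F|\,\|f\|_p^p.
\]
Letting $\eta\to0$ in \eqref{appr} gives
\[
|F'|\,\|\mathsf V((K_n(T)f)_n)\|_p^p\le(1+2c)^pA^p|F|\,\|f\|_p^p.
\]
By amenability, $|F'|/|F|$ can be taken arbitrarily close to $1$.

(ii) By the noncommutative Khintchine inequality \cite{LP}, the $\ell_2^{rc}$-norm of $(x_n)$ is equivalent to $(\E\|\sum_n\varepsilon_nx_n\|_p^p)^{1/p}$, where the $\varepsilon_n$ are independent signs. The constants depend only on $p$. With $\phi(t)=1_F(t)J_tx$, we therefore have
\[
\sum_{s\in F'}\E\Big\|\sum_n\varepsilon_nQ_s[\widetilde K_n\phi(s)]\Big\|_p^p
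\le M^p\int_\Sigma\E\Big\|\sum_n\varepsilon_n\widetilde K_n\phi\Big\|_{\ell_p(G;L_p(\M))}^p
\le(C_pM^2A)^p|F|\,\|x\|_p^p.
\]
We conclude as in (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{erg}]
(i) Let $a_i=\deg q_i$, and give $\Z^d$ the invariant metric with $|s|=\max_i|s_i|^{1/a_i}$. The balls are boxes, and $(\Z^d,\N_0^d,\varrho)$ is admissible with $C_0=1$. We have $s\in P_\eps$ if and only if $s_i\ge2\lfloor(\eps|s|)^{a_i}\rfloor$ for all $i$.

For large $n$, $q_i(n)$ is comparable to $n^{a_i}$. Also, each finite subset of $\N_0^d$ lies in $P_\eps$ when $\eps$ is small. So one set $P_\eps$ contains all the points $(q_1(n),\dots,q_d(n))$. For translations on $\ell_p(\Z^d)$, the $r$-variational inequality for these averages with $r>\max\{p,p'\}$ is a theorem of Mirek and Trojan \cite{MT}. Apply Theorem \ref{trans}(i) to the $r$-variation seminorm of the first $N$ averages, and let $N\to\infty$. Finiteness of the variation implies convergence.

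(ii) The orthant is the disjoint union, over $k\in\N_0^d$, of the sets
\[
S_k=\Big\{s\in\N_0^d:\ 2^{-k_i-1}<\frac{1+s_i}{1+\max_ls_l}\le2^{-k_i}\ \text{ for all }i\Big\}.
\]
The metric with $|s|_k=\max_i2^{k_i}|s_i|$ is admissible with $D=3^d$ and $C_0=1$, for every $k$. If $s\in S_k$, then $2^{-k_i}|s|_k<2(1+s_i)$, and so
\[
2\lfloor2^{-k_i}|s|_k/8\rfloor\le2\lfloor(1+s_i)/4\rfloor\le s_i.
\]
Thus $S_k\subseteq P_{1/8}$ for this metric.

The maximal convolution operator of $(1_{S_k}\sigma_n)_n$ is bounded on $\ell_{p_0}$ uniformly in $k$. By \eqref{faces}, its norm on $\ell_\infty$ is at most $A2^{-\delta\max k_i}$. By interpolation, its norm on $\ell_p$ is at most $C2^{-\delta'\max k_i}$, where $\delta'=\delta(1-p_0/p)$. Theorem \ref{trans}(i) transfers this bound to $T$ with a constant independent of $k$; infinite supports and infinitely many $n$ are handled by truncation. Summing over $k$ proves the maximal inequality.

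For the spheres, the maximal inequality on $\ell_{p_0}(\Z^d)$ with $p_0>d/(d-2)$ is due to Magyar, Stein and Wainger \cite{MSW}. For $l\ge5$, the number of representations of $n\geq1$ as a sum of $l$ squares is comparable to $n^{l/2-1}$. We use this for $l=d$ and $l=d-1$. It shows that each prescribed value of one coordinate has $\sigma_n$-measure $O(n^{-1/2})$. Hence \eqref{faces} holds with $\delta=1$.
\end{proof}

\section{Proof of Proposition \ref{sharp}: counterexamples}\label{ex}

It is enough to construct Markov systems on $\Z^d$. Given one, put $\Omega=\prod_z\Omega_z$ and
\[
T^s\Big(\bigotimes_zf_z\Big)=\bigotimes_zT_{z,z+s}f_{z+s}.
\]
This is a Markov representation of $\N_0^d$. For a stationary field $\PP$ over $\Omega$, let $\eta_z$ be the $z$th coordinate of $\xi_z$. If $T^s=T_s^\PP$, then $(\eta_z,\eta_{z+s})$ has law $\nu_{z,z+s}$. If $T^s\le CT_s^\PP$, then its law is at least $C^{-1}\nu_{z,z+s}$.

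In both examples the system is defined on an order-convex set $W$, meaning that $z\le z'\le z''$ and $z,z''\in W$ imply $z'\in W$. It extends to $\Z^d$ by taking $\Omega_z$ to be a point for $z\notin W$. The obstruction is a cycle of incompatible identifications, as in Parrott's example \cite{Pa}.

\begin{proof}[Proof of \emph{(i)}]
Choose $N\ge1$ so large that $v=(N,N,N)$ and all the vectors $v+e_i-e_j$ lie in the given cone. In the plane $z_1+z_2+z_3=0$ take a closed lattice path $s_0,\dots,s_l=s_0$, with steps of the form $e_i-e_j$, which winds once around the origin and stays at distance at least $100N$ from it. Put $t_k=s_k+v$ and
\[
W=\{z:\ s_k\le z\le t_{k'}\text{ for some }k,k'\}.
\]
Points of $W$ are within distance $3N$ of the path, and comparable points of $W$ are within distance $3N$ of each other.

For $z\le z'$ in $W$, let $\vartheta(z,z')\in(-\pi/2,\pi/2)$ be the oriented angle between the projections of $z$ and $z'$ onto the plane. This angle is additive along chains. So $\Omega_z=\R/2\pi\Z$ and $T_{zz'}f(x)=f(x+\vartheta(z,z')/2)$ define a Markov system on $W$.

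Both $t_k-s_k$ and $t_k-s_{k+1}$ are in the cone. A field with $T^s=T_s^\PP$ on the cone would therefore satisfy, almost surely,
\[
\eta_{s_k}=\eta_{t_k}=\eta_{s_{k+1}}+\vartheta(s_{k+1},t_k)/2.
\]
Summing over $k$ gives $0=\pi$ in $\R/2\pi\Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of \emph{(ii)}]
We use a theorem of Basit, Chernikov, Starchenko, Tao and Tran \cite[Theorem A(3)]{BCSTT}. For arbitrarily large $N$ there are $N$ points and $N$ axis-parallel rectangles in the plane, with at least a constant times $N\log N/\log\log N$ incidences, such that no two rectangles have two of the points in common. Fix such a configuration with more than $2CN$ incidences. Let $E$ be the edge set of the incidence graph, and discard isolated vertices.

Without changing the incidences, we may assume that the rectangles are closed and all coordinates are integers. Place the rectangle $[a,b]\times[a',b']$ at $(a,-b,a',-b')\in\Z^4$, and the point $(x,y)$ at $(x,-x,y,-y)$. A rectangle $s$ and a point $t$ are then incident exactly when $s\le t$. Choose elements $\theta_{st}\in\R/\Z$, $(s,t)\in E$, that are linearly independent over $\Z$.

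For $z\in\Z^4$ let $E(z)=\{(s,t)\in E:s\le z\le t\}$. The set $W=\{z:E(z)\ne\emptyset\}$ is order-convex. For $z\in W$ the graph $E(z)$ is complete bipartite and has no four-cycle, so it is a star. Let $\Omega_z$ be the set of functions $x$ from its vertices to $\R/\Z$ with $x_t-x_s=\theta_{st}$ on its edges. This is a circle, and we give it the uniform measure.

If $z\le z'$ in $W$, then $E(z)\cap E(z')$ is a nonempty star. Agreement on its vertices defines a measure preserving bijection $\Omega_z\to\Omega_{z'}$. These bijections compose, since $E(z)\cap E(z'')\subseteq E(z')$ for $z\le z'\le z''$. We obtain a Markov system.

Suppose that $T^s\le CT^\PP_s$ on $\N_0^4$. For a vertex $v$ of the graph, let $Y_v$ be the value at $v$ of the function $\eta_z$, where $z$ is the position of $v$. For each edge $(s,t)$, the equation $Y_t-Y_s=\theta_{st}$ holds with probability at least $1/C$. By linear independence, the edges on which it holds never contain a cycle. So there are always fewer than $2N$ of them. Taking expectations gives $|E|\le2CN$, a contradiction.
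\end{proof}

\begin{remark}
Already for $\N_0^3$, the constant $c$ in Theorem \ref{main} must be unbounded as $\eps\to0$. Indeed, commuting contractions on a separable Hilbert space are restrictions of their Gaussian second quantizations, which are commuting Markov operators. A uniform bound on $c$ would thus give von Neumann's inequality up to a constant for all commuting triples, contrary to \cite{vN}.
\end{remark}

\end{document}
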